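\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
}

\def\CP{\mathbb{C}{\rm P}}
\def\tr{{\rm tr}\,}
\def\ch{{\rm ch}}
\def\cT{\mathcal T}
\def\cW{\mathcal W}
\def\cO{\mathcal O}
\def\cF{\mathcal F}

\begin{document}

\title{Kummer covers with negatively curved metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Panov proved that desingularized Kummer covers of $\CP^2$, branched along the
singular lines of a non-negatively curved polyhedral K\"ahler metric, are
aspherical when the exponent $n$ is sufficiently large. We show that their
fundamental groups are moreover Gromov hyperbolic. Under a linear inequality on
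the conical angles we construct smooth K\"ahler metrics of negative sectional
curvature on these surfaces for an explicit range of $n$. For every arrangement
with Hirzebruch's property the range is $n\ge5$. For the complete quadrilateral
such a metric exists exactly when $n\ge4$, and for smaller $n$ the surface is
not aspherical. This answers a question of Bauer and Catanese.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this article is the curvature of the surfaces that Hirzebruch
\cite{H} attached to a line arrangement $L_1,\dots,L_k$ in $\CP^2$ and an
integer $n\ge2$. The best known example comes from the {\it complete
quadrilateral}, the six lines joining four points in general position. Here
$n=2$ gives a K3 surface and $n=5$ gives a quotient of the complex ball. We will
see that negative curvature starts at $n=4$.

Let us fix notation. The {\it Kummer cover} $S_n\to\CP^2$ is obtained by
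adjoining the $n$-th roots of all ratios of equations of the lines. A point is
{\it multiple} if it lies on at least three lines. Let $X$ be the blow up of
$\CP^2$ at the multiple points $p$, with exceptional curves $E_p$, and let
$D\subset X$ be the union of the $E_p$ and the proper transforms of the lines.
We assume that the lines are not concurrent. Then the blow up $Y_n$ of $S_n$ at
its singular points is smooth, and $Y_n\to X$ is a Galois cover with group
$\mathbb Z_n^{k-1}$, ramified with index $n$ along each component of $D$.

A {\it polyhedral K\"ahler} ($PK$) metric on $\CP^2$ is a piecewise Euclidean
metric that is K\"ahler on its regular part \cite{P1}. We say that
$L_1,\dots,L_k$ is a {\it $PK$ arrangement with weights $a_i\in(0,1)$} if it is
the singular locus of a $PK$ metric with conical angles $2\pi(1-a_i)$. Theorem
1.4 of \cite{P2} says that in this case $Y_n$ is aspherical for $n$ larger than
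an unspecified constant. We strengthen this theorem by replacing the flat metric
with a complex hyperbolic cone metric, which we then smooth.

\subsection{Complex hyperbolic cone metrics}

Let $\sigma_i$ be the number of multiple points on $L_i$. For $b\in\mathbb R^k$
and a multiple point $p$ put
$$b_p=\frac12\sum_{L_i\ni p}b_i,\qquad t=\frac13\sum_i b_i .$$
We call $b$ {\it admissible} if $0<b_i<1$, if $\sum_{L_i\ni x}b_i<2t$ for each
$x\in\CP^2$, and if
\begin{equation}\label{linear}
\sum_{p\in L_i}b_p-(\sigma_i-1)b_i=t\qquad\mbox{for all } i.
\end{equation}
The weights of a $PK$ arrangement are admissible with $t=1$ (Lemma \ref{adm}).

Let $B\subset\mathbb C^2$ be the unit ball with the metric of holomorphic
curvature $-4$. For $\alpha_1,\alpha_2>0$ denote by $B_{\alpha_1,\alpha_2}$ the
domain $|z_1|^{2\alpha_1}+|z_2|^{2\alpha_2}<1$ with the metric pulled back from
$B$ by $(z_1^{\alpha_1},z_2^{\alpha_2})$. A {\it regular spherical $PK$ cone}
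\cite{P2} is $\mathbb C^2$ with a $PK$ cone metric, singular along lines through
the origin, whose homotheties include the multiplications by complex scalars.

\begin{theorem}\label{cone}
Let $b\in\mathbb Q^k$ be admissible, with $t>1$ and $b_p\ne1$ for all $p$. Put
$\beta_{L_i}=1-b_i$ and $\beta_{E_p}=|b_p-1|$. Then $X\setminus D$ has a complex
hyperbolic metric with the following properties.

1) Near every point of $X$ outside the curves $E_p$ with $b_p<1$ there are
holomorphic coordinates $w_1,w_2$ in which the metric is that of
$B_{\beta_1,\beta_2}$. Here $\beta_j=\beta_C$ if $\{w_j=0\}$ lies in a component
$C$ of $D$, and $\beta_j=1$ otherwise.

2) If $b_p<1$, then near $p\in\CP^2$ the metric has a developing map to $B$ with
holonomy in $U(2)$. The pull back of the Euclidean metric by this map is a
neighborhood of the tip of a regular spherical $PK$ cone with conical angles
$2\pi(1-b_i)$.
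\end{theorem}

For reflection arrangements such metrics are due to Deligne--Mostow \cite{DM}
and Couwenberg--Heckman--Looijenga \cite{CHL}; for orbifold angles see
\cite{BHH}. Their existence for general arrangements is part of a conjecture of
de Borbon and Panov \cite{BP1}. Our proof is modeled on the treatment of the flat
case in \cite{P1}, with Simpson's Higgs bundles in place of parabolic bundles.
Branched uniformization of a Higgs bundle that is assumed polystable is also
studied in \cite{JL}. The main point here is that stability holds in the whole
range $b_i<1$.

\subsection{Negatively curved complex surfaces}

{\bf General $PK$ arrangements.} The first result has the same hypothesis as
Theorem 1.4 of \cite{P2}.

\begin{theorem}\label{hyp}
For every $PK$ arrangement and all sufficiently large $n$, the surface $Y_n$ is
aspherical and $\pi_1(Y_n)$ is Gromov hyperbolic.
\end{theorem}

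For the complete quadrilateral and suitable large $n$, hyperbolicity follows from
the work of Dahmani, Hagen and Sisto \cite{DHS} on mapping class groups.

{\bf K\"ahler metrics and explicit exponents.} Following Siu \cite{Siu}, we call
a K\"ahler metric {\it very strongly negative} if its curvature operator is
negative definite on real bivectors of type $(1,1)$. Such a metric has negative
sectional curvature. So a compact surface carrying it has a hyperbolic
fundamental group, and its universal cover is diffeomorphic to $\mathbb R^4$. By
\cite{Siu} the surface and all its finite unramified covers are strongly rigid.

\begin{theorem}\label{explicit}
For a $PK$ arrangement with weights $a_i$ put $a^*=\max_i a_i$ and
$a_*=\min_p a_p$. If $a_*>a^*$, then $Y_n$ has a very strongly negative K\"ahler
metric for every
$$n\ge\frac{a_*+a^*}{a_*-a^*}.$$
\end{theorem}

An arrangement has {\it Hirzebruch's property} if it consists of $3r$ lines,
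$r\ge2$, each meeting the others in $r+1$ points. All irreducible complex
reflection arrangements of rank three have this property. By
\cite[Corollary 7.8]{P1} an arrangement with Hirzebruch's property is $PK$ with
equal weights. Hence $a_*/a^*$ is half the least multiplicity of a multiple
point, and we get the following.

\begin{corollary}\label{five}
For every arrangement with Hirzebruch's property, $Y_n$ has a very strongly
negative K\"ahler metric for all $n\ge5$. If there are no triple points, this
holds for all $n\ge3$.
\end{corollary}

{\bf The sharp exponent.} For $n=4$ the cone metrics that we use have angles less
than $2\pi$, so they are not $\rm CAT(0)$. Nevertheless they can be smoothed to
negatively curved metrics.

\begin{theorem}\label{four}
1) For the complete quadrilateral, $Y_n$ has a very strongly negative K\"ahler
metric if $n\ge4$, and is not aspherical if $n=2,3$.

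2) Such a metric exists for all $n\ge4$ for every irreducible complex reflection
arrangement of rank three, except possibly when $n=4$ and the group is $G_{23}$,
$G_{24}$ or $G_{27}$.
\end{theorem}

Bauer and Catanese \cite[Questions 1.6, 1.7]{BC} asked which rigid arrangements
give negatively curved K\"ahler surfaces for large $n$, and whether for the
complete quadrilateral $Y_n$ is aspherical for $n\ge5$, or even for $n\ge4$. As
they explain, for the complete quadrilateral with $n$ divisible by $5$ the metric
is provided by Zheng's extension \cite{Z} of the construction of Mostow and Siu
\cite{MS}, and the other exponents were open.

We do not settle the three cases excluded in Theorem \ref{four}. When
$a_*\le a^*$ we obtain only Theorem \ref{hyp}, which gives neither a smooth
metric nor an explicit exponent.

\section{Generalities about weights and Higgs bundles}

Consider the quadratic form
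$$Q(b)=\sum_p b_p^2-\frac12\sum_i(\sigma_i-1)b_i^2-\frac32t^2 .$$
Equations (\ref{linear}) say that $\partial Q/\partial b_i=0$ for all $i$. In
particular $Q$ vanishes on admissible vectors.

\begin{lemma}\label{adm}
The weights of a $PK$ arrangement are admissible, with $t=1$.
\end{lemma}

{\bf Proof.} Let $U$ be the set of $b\in(0,1)^k$ with $t=1$ and
$\sum_{L_i\ni x}b_i<2$ for all $x$. By \cite[Theorem 1.12]{P1} and
\cite[Theorem 1.1]{BP2}, $Q\le0$ on $U$, and the weights of $PK$ metrics are
exactly the zeros of $Q$ in $U$. Since $Q$ is homogeneous, such a zero is a local
maximum of $Q$ in $\mathbb R^k$. This gives (\ref{linear}).
\hfill $\square$

\medskip
We need the following case of Simpson's theory
\cite[Theorem 1, Proposition 3.4, Sections 8 and 9]{Sim}.

\begin{theorem}\label{simpson}{\bf (Simpson.)}
Let a finite group $G$ act on a smooth projective surface $Y$, preserving a
polarization. Let $\cT$ be a $G$-bundle of rank two, and let
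$\theta:T_Y\to\cT$ be an equivariant map that is generically an isomorphism.
Suppose that $c_1(\cT)^2=3c_2(\cT)$, and that
\begin{equation}\label{stab}
\deg\cT<0,\qquad \deg\cF<\frac13\deg\cT
\end{equation}
for every $G$-invariant subsheaf $\cF\subset\cT$ of rank one. Then there are a
holomorphic map $f:\widetilde Y\to B$ from the universal cover and an isomorphism
$f^*T_B\cong\cT$ under which $df=\theta$. Both are equivariant with respect to a
homomorphism to $PU(2,1)$ from the group of all lifts of elements of $G$.
\end{theorem}

Indeed, (\ref{stab}) is the equivariant stability of the system of Hodge bundles
$\cO\oplus\cT$. The equality of Chern numbers makes its Hermitian--Yang--Mills
connection projectively flat, and $f$ is the period map.

\section{Proof of Theorem \ref{cone}}

We construct on an auxiliary Kummer cover the bundle that should be the pull back
of $T_B$. Then we check the hypotheses of Theorem \ref{simpson} and study $f$
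near the ramification curves. Call $p$ {\it large} if $b_p>1$, and {\it small}
if $b_p<1$.

\subsection{The bundle and its Chern numbers}

Let $q$ be a common denominator of the numbers $\beta_C$. Put $Y=Y_q$ and
$G=\mathbb Z_q^{k-1}$, and let $\pi:Y\to X$ be the projection. On $X$ we use
local coordinates $w_1,w_2$ with $D\subset\{w_1w_2=0\}$. Near $E_p$ we require
that $E_p=\{w_1=0\}$ and that $w_2$ is constant on the lines through $p$. On $Y$
we get coordinates $z_j$, where $w_j=z_j^q$ if $\{w_j=0\}\subset D$ and
$w_j=z_j$ otherwise. Thus $w_j^{\beta_j}=z_j^{m_j}$ with positive integers $m_j$.

Define $\cW\subset\Omega^1_Y$ by the local basis $d(z_1^{m_1})$, $d(z_2^{m_2})$,
except over the curves $E_p$ with $p$ small, where we take $d(z_1^{m_1})$,
$d(z_1^{m_1}z_2^{m_2})$. Write $\Omega_{\log}=\pi^*\Omega^1_X(\log D)$. Over a
generic point of a line, of a large $E_p$, and of a small $E_p$, the sheaf $\cW$
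equals respectively
$$\pi^*\Omega_X^1+z_1^{m_1}\Omega_{\log},\qquad
\cO\,dw_2+z_1^{m_1}\Omega_{\log},\qquad z_1^{m_1}\Omega_{\log}.$$
These do not depend on the coordinates. Locally free subsheaves that agree
outside a finite set coincide, so $\cW$ is a well defined $G$-bundle. Put
$\cT=\cW^*$, and let $\theta:T_Y\to\cT$ be dual to the inclusion.

Below $H$ is the class of a line. We omit $\pi^*$ and divide intersection numbers
on $Y$ by $\deg\pi$.

\begin{lemma}\label{chern}
We have $c_1(\cW)=3(t-1)H-3\sum_{p\ {\rm large}}(b_p-1)E_p$ and
$c_1(\cW)^2=3c_2(\cW)$.
\end{lemma}

{\bf Proof.} Suppose first that all points are large. We pass from
$\Omega_{\log}$ to $\cW$ by multiplying the generator $dz_j/z_j$ by $z_j$
repeatedly, along each curve $\widetilde C=\frac1q\pi^*C$. The successive
quotients are $\cO_{\widetilde C}(-l\widetilde C)$ with $0\le l<q\beta_C$, as one
sees by contracting with $z_j\partial_{z_j}$. Together with the residue sequence
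on $X$ this gives
$$\ch(\cW)=\ch(\Omega^1_X)+\sum_C\bigl(e^{-\beta_CC}-e^{-C}\bigr).$$
So $c_1(\cW)=K_X+\sum(1-\beta_C)C$, which is the stated class. The proper
transform of $L_i$ has square $1-\sigma_i$, hence
$$2\,\ch_2(\cW)=3-\sum_i(\sigma_i-1)(b_i^2-2b_i)-\sum_p(b_p^2-2b_p+3).$$
Using $\sum_i(\sigma_i-1)b_i=2\sum_pb_p-3t$ we find
$$2\,\ch_2(\cW)-\frac13c_1(\cW)^2=2Q(b)=0,$$
and this is equivalent to $c_1^2=3c_2$.

The last computation is a polynomial identity in $b$. If $p$ is small, we have to
put $0$ in place of $b_p-1$ as the exponent along $E_p$, and then tensor by
$\cO(-\beta E_p)$, where $\beta=1-b_p$. The first step changes the coefficient of
$E_p$ in $c_1$ from $3\beta$ to $2\beta$ and adds $\beta^2$ to $2\,\ch_2$. The
second step changes this coefficient to $0$ and adds $4\beta^2-2\beta^2$ to
$2\,\ch_2$. So both $2\,\ch_2$ and $\frac13c_1^2$ increase by $3\beta^2$.
\hfill $\square$

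\subsection{Stability}

\begin{lemma}\label{stable}
Inequalities (\ref{stab}) hold for some $G$-invariant polarization of $Y$.
\end{lemma}

{\bf Proof.} It is enough to prove them for the degree with respect to $H$.
Indeed, these degrees form a discrete set, and for an ample class $H'$ on $X$ the
$H'$-degrees of subsheaves of $\cT$ are bounded above. So the inequalities
persist for $H+\varepsilon H'$ with $\varepsilon$ small.

We have $\deg\cT=3(1-t)<0$. A saturated $G$-invariant subsheaf $\cF$ of rank one
defines a foliation on $\CP^2$. Let $d\ge0$ be its degree, so that its tangent
sheaf is $\cO(1-d)$. Over a generic point of $L_i=\{w_1=0\}$ the bundle $\cT$ is
generated by $w_1^{b_i}\partial_{w_1}$ and $\partial_{w_2}$. If a vector field
$v$ generates the foliation there, then $\cF$ is generated by $v$ when $L_i$ is
invariant, and by $w_1^{b_i}v$ otherwise. Therefore
$$\deg\cF=1-d-3t+I,$$
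where $I$ is the sum of the $b_i$ over the invariant lines. We must show that
$I<d+2t$.

Here we use the classical inflection curve, see \cite{Pe}. Let $v$ be a
homogeneous vector field of degree $d$ on $\mathbb C^3$ defining the foliation.
The polynomial $\det(z,v,Dv\cdot v)$ has degree $3d$ and vanishes on each
invariant line. If it is identically zero, all leaves are lines, and the
foliation is a pencil. Then the invariant lines are concurrent, and $I<2t$ by
admissibility. Otherwise $d\ge1$ and there are at most $3d$ invariant lines. Then
$I<3d$ since $b_i<1$, and also $I\le3t$. Hence $I=\frac13I+\frac23I<d+2t$.
\hfill $\square$

\subsection{Local structure of the metric}

{\bf Proof of Theorem \ref{cone}.} By Lemmas \ref{chern} and \ref{stable}, Theorem
\ref{simpson} gives a map $f=(f_1,f_2)$ such that $df_1,df_2$ is a basis of $\cW$
at every point. The pull back of the metric of $B$ descends to a complex
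hyperbolic metric on $X\setminus D$.

1) We claim that the curves over the lines and over the large $E_p$ are mapped
into complex geodesics. For $L_i$, the generator of the inertia group acts on the
fibers of $\cT$ with eigenvalues $1$ and $e^{2\pi\sqrt{-1}(1-b_i)}\ne1$. So it
acts on $B$ as a complex reflection, whose mirror contains the image of the
curve.

On a large $E_p$ the map $f$ induces a metric with conical angles $2\pi(1-b_i)$
at the points $E_p\cap L_i$. By the Gauss equation its curvature is at most $-4$,
with equality everywhere only if the image is totally geodesic. The K\"ahler form
of $B$ pulls back to a representative of $\frac\pi3c_1(\cW)$, so the area of
$E_p$ is $\pi(b_p-1)$ by Lemma \ref{chern}. By Gauss--Bonnet the total curvature
is $2\pi(2-2b_p)$, which is $-4$ times the area. The claim follows.

Consider now a crossing point, and let $M_j$ be the complex geodesic containing
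$f(\{z_j=0\})$. We may assume that $\{w_2=0\}$ is a line. The corresponding
reflection has mirror $M_2$ and preserves $M_1$. It acts on $M_1$ non-trivially,
because $f$ restricted to $\{z_1=0\}$ has local degree $m_2<q$. So $M_1$ and
$M_2$ are orthogonal, and we can normalize $f$ so that $M_j=\{f_j=0\}$. As
$\partial f_j/\partial z_j$ is divisible by $z_j^{m_j-1}$, we get
$f_j=z_j^{m_j}g_j$ with $g_j$ holomorphic. Since $df_1\wedge df_2$ generates
$\det\cW$, the $g_j$ are units. The local Galois group acts on $g_j$ by a
character, which is trivial because $g_j(0)\ne0$. Hence $w_jg_j^{1/\beta_j}$ are
the required coordinates on $X$. At a smooth point of $D$ the same argument gives
$f_1=z_1^{m_1}g_1$, while $f_2$ is invariant and serves as the second coordinate.

2) Let $p$ be small. Sections of $\cW$ restrict to zero on the curves over $E_p$,
so $f$ contracts each of them to a point. Choose one of these curves and move its
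image to $0\in B$. Its stabilizer then acts through $U(2)$, and $f$ is divisible
by $z_1^{m_1}$. So the Euler field of $B$ pulls back to an invariant section $V$
of
$$z_1^{m_1}\cT=\langle z_1\partial_{z_1},\,z_2^{1-m_2}\partial_{z_2}\rangle .$$
Since $m_2<q$ at the crossing points, $V$ descends to a holomorphic vector field
near $E_p$, tangent to $D$. For $\beta=1-b_p$ we have
$\beta^{-1}w_1\partial_{w_1}f=f+O(z_1^{m_1+1})$. Thus $V$ comes from a vector
field on $\CP^2$ that vanishes at $p$ and has linear part $\beta^{-1}{\rm Id}$.

By Poincar\'e's theorem $V$ is linear in suitable coordinates. In these
coordinates the curves $L_i$ through $p$ are straight, being $V$-invariant, and
$f$ is homogeneous of degree $\beta$, since $Vf=f$. Also $f\ne0$ away from $p$,
since $V\ne0$ there. So $|df_1|^2+|df_2|^2$ is a flat K\"ahler cone metric on
which scalars act by homotheties. By 1), along $L_i\setminus p$ it is the product
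of $\mathbb C$ and a $2$-cone of angle $2\pi(1-b_i)$.
\hfill $\square$

\section{Smoothing of cone metrics}\label{smoothing}

In this section we replace the metric of $B_{\alpha_1,\alpha_2}$ by a smooth very
strongly negative one. For integer $\alpha_j$ this is the setting of \cite{MS}
and \cite{Z}. The idea that a wide tube can absorb an angle smaller than $2\pi$
goes back to Gromov and Thurston \cite{GT}, and we describe rotation invariant
metrics by momentum profiles, as in \cite{HS}. To treat two crossing curves at
once, we view $B$ as a K\"ahler quotient of $\mathbb C^{2,1}$ and change the
metric on the two positive factors.

\subsection{A K\"ahler quotient and its curvature}

\begin{definition}
An {\it $\alpha$-profile of width $\lambda$} is a smooth function $\phi$ on a
half-line $[c,\infty)$ such that $\phi(c)=0$, $\phi'(c)=1/\alpha$, $\phi'>0$, and
$\phi(x)=x$ for $x\ge\lambda$. We write $y=1/\phi'$.
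\end{definition}

For $z\in\mathbb C$ put $u=z^\alpha$. Define $x$ as a function of $|z|$ by
$d\log|u|^2=dx/\phi(x)$, normalized by $x=|u|^2$ for $x\ge\lambda$. Near $z=0$,
$|z|^2$ is $x-c$ times a smooth positive function of $x$. So
$$g_\phi=\phi(x)\,|du/u|^2$$
is a smooth metric on $\mathbb C$, equal to $|du|^2$ for $x\ge\lambda$. Its
curvature is $K=-2\phi''$. The generator $\nu$ of the real flow $u\mapsto e^su$
satisfies $|\nu|^2=\phi$, $\nabla x=2\nu$ and $\nabla\nu=\phi'\,{\rm Id}$.

Take an $\alpha_j$-profile $\phi_j$ of width $\lambda_j$ for $j=1,2$. Assume that
the functions
$$\delta=1+\sum_j(x_j-\phi_j),\qquad \eta=1+\sum_j(x_j-y_j\phi_j)$$
are positive. On $\mathbb C^3$ with coordinates $z_1,z_2,z_0$ consider the
indefinite K\"ahler metric $g_{\phi_1}+g_{\phi_2}-|du_0|^2$, where $u_0=e^{z_0}$.
Let $s\in\mathbb C$ act by
$$(z_1,z_2,z_0)\mapsto(e^{s/\alpha_1}z_1,\,e^{s/\alpha_2}z_2,\,z_0+s).$$
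Denote again by $\nu$ the generator of the real flow. The imaginary flow is
isometric, and the function $\mu=1+x_1+x_2-|u_0|^2$ has gradient $2\nu$.

Along a real orbit $d\mu/ds=2(\mu-\delta)$, so $\mu$ has at most one zero. As
$s\to-\infty$ it tends to the positive value of $\delta$ at the origin. On the
orbit of a point $(z_1,z_2,0)$ with $(z_1,z_2)\in B_{\alpha_1,\alpha_2}$ it tends
to $-\infty$ as $s\to+\infty$. On $\mu^{-1}(0)$ we have
$\langle\nu,\nu\rangle=-\delta<0$. Therefore the K\"ahler quotient
$\mu^{-1}(0)/\sqrt{-1}\,\mathbb R$ gives a smooth positive definite K\"ahler
metric $g(\phi_1,\phi_2)$ on the domain $B_{\alpha_1,\alpha_2}$.

We may also use the function $\phi_j(x)=x$, which leaves the cone singularity
along $\{z_j=0\}$ in place. Doing so for both $j$ gives the original metric.
Doing so for $j=2$ gives a metric $g(\phi_1)$. It is invariant under the local
action of $U(1)\times U(1,1)$, since this group acts on the variables
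$(u_1;u_2,u_0)$ preserving the whole construction. In the region $x_2>\lambda_2$
we have $g(\phi_1,\phi_2)=g(\phi_1)$.

\begin{proposition}\label{curv}
Put $\Lambda_j=\delta K_jy_j^2(1+y_j\phi_j/\eta)^2$. Suppose that $\Lambda_j<2$
everywhere, and that $y_j\phi_j\le\eta$ wherever $K_j>0$. Then
$g(\phi_1,\phi_2)$ is very strongly negative.
\end{proposition}

{\bf Proof.} Identify a tangent space of the quotient with the orthogonal
complement $\mathcal H$ of $\nu$ and $J\nu$. Put
$A=\nabla\nu={\rm diag}(\phi_1',\phi_2',1)$ and $h(v,w)=\langle Av,w\rangle$. The
second fundamental form of $\mu^{-1}(0)$ is $\delta^{-1}h\cdot\nu$. The formulas
of Gauss and O'Neill give, for $v,w\in\mathcal H$,
\begin{equation}\label{gauss}
R(v,w,w,v)=\sum_jK_j\,\omega_j(v,w)^2-
\frac{h(v,v)h(w,w)-h(v,w)^2+3h(Jv,w)^2}{\delta},
\end{equation}
where $\omega_j$ is the area form of $g_{\phi_j}$.

The form $h$ has complex signature $(2,1)$. The space $\mathcal H$ is the
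$h$-orthogonal complement of the complex line through $A^{-1}\nu$, and
$h(A^{-1}\nu,A^{-1}\nu)=-\eta<0$. So $h$ is positive definite on $\mathcal H$.
Let $\zeta_j$ be a unit $(1,0)$-covector on the $j$-th factor with
$\zeta_j(\nu)=\sqrt{\phi_j}$. The restrictions of $\zeta_1,\zeta_2$ to
$(\mathcal H,h)$ have Gram matrix
$$h_{jj}=y_j+\frac{y_j^2\phi_j}{\eta},\qquad
h_{12}=\frac{y_1y_2\sqrt{\phi_1\phi_2}}{\eta}.$$

Use $h$ to identify real $(1,1)$-bivectors with Hermitian operators $S$ on
$\mathcal H$, so that $v\wedge Jv$ corresponds to $vv^*$. Then
$\omega_j(S)=h_{jj}\tr(P_jS)$, where $P_j$ is the orthogonal projection to the
line dual to $\zeta_j$. The second term of (\ref{gauss}) comes from $\delta^{-1}$
times the tensor of constant holomorphic curvature $-4$ for $h$. Hence the
curvature operator $\mathcal R$ satisfies
$$-\delta\,\mathcal R(S,S)=2\|S\|^2-\sum_j\Lambda_j(\tr P_jS)^2,
\qquad\mbox{where }\ \|S\|^2=(\tr S)^2+\tr S^2 .$$

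For the norm $\|\cdot\|$ the functional $\tr(P_jS)$ is represented by
$P_j-\frac13{\rm Id}$, whose squared norm is $\frac23$. This finishes the proof
at points where at most one $\Lambda_j$ is positive. If both are positive, then
$$\rho:=\tr P_1P_2=\prod_j\frac{y_j\phi_j}{\eta+y_j\phi_j}\le\frac14 .$$
The scalar product of the two representing vectors is $\rho-\frac13$, so the
largest eigenvalue of their Gram matrix is $\frac23+|\rho-\frac13|\le1$. Thus
$\sum_j(\tr P_jS)^2\le\|S\|^2$, and $\mathcal R$ is negative definite.
\hfill $\square$

\subsection{Choice of the profiles}

\begin{proposition}\label{profiles}
Consider a finite set of numbers $\alpha$ in $\{\frac45\}\cup[1,\infty)$. One can
choose an $\alpha$-profile for each of them so that all the metrics
$g(\phi_1,\phi_2)$ and $g(\phi_1)$ are very strongly negative. Moreover, let
$d_j$ be the distance to $\{z_j=0\}$ in the original metric. Then $\phi_j$ affects
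the metric only in the tube $\sinh^2d_j\le0.309$ if $\alpha_j=\frac45$, and only
in an arbitrarily thin tube if $\alpha_j\ge1$.
\end{proposition}

{\bf Proof.} For $\alpha\ge1$ take any convex $\alpha$-profile and replace it by
$\varepsilon\phi(x/\varepsilon)$. Then $K\le0$. The width and the functions
$x-\phi$, $x-y\phi$ and $x-|u|^2$ are $O(\varepsilon)$.

For $\alpha=\frac45$ we prescribe $y=dx/d\phi$ as a function of $\phi$. Put
$\lambda=0.308$ and $s=\phi/\lambda$. Set
$$y=0.8+0.228s-0.028s^2\quad\mbox{for }0\le s\le1,\qquad
y=1\quad\mbox{for }s\ge1,$$
and $x=\phi+\int_\phi^\infty(1-y)\,d\phi$. This is a $\frac45$-profile, except
that $y$ has a corner at $s=1$. On $[0,1]$ we have $0.8+0.2s\le y\le1$, and so
$$1/y\le1.25-0.25s,\qquad 0\le x-\phi\le0.031(1-s).$$

Suppose that $\phi_1$ is this function, and that $\phi_2$ is either the same
function or $x$. Then $1\le\delta\le\eta$. In the region $s=\phi_1/\lambda\le1$
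we have $y\phi\le\lambda<\eta$ and $\delta\le1.062-0.031s$, where we drop the
index $1$. Since $K=2y^{-3}\,dy/d\phi$,
\begin{align*}
\frac\lambda2\Lambda_1
&=\frac{dy}{ds}\cdot\frac\delta y\Bigl(1+\frac{y\phi}\eta\Bigr)^2
\le\frac{dy}{ds}\Bigl(\frac\delta y+2\phi+\phi^2\Bigr)\\
&\le(0.228-0.056s)(1.33+0.31s+0.11s^2)\\
&=0.30324-s\,(0.0038-0.00772s+0.00616s^2).
\end{align*}
The last quadratic has negative discriminant. Hence
$\Lambda_1\le2\cdot0.30324/0.308<1.97$.

Now round off the corner of $y$ in a small interval, keeping $y$ concave. This
changes the upper bound for $dy/ds$, the width, and the other quantities in the
estimate arbitrarily little. Taking for $\phi_2$ a convex profile changes
$\delta$ and $\eta$ by $O(\varepsilon)$. So Proposition \ref{curv} applies in all
cases.

Finally, on $\mu^{-1}(0)$ we have
$$\sinh^2d_j=\frac{|u_j|^2}{|u_0|^2-|u_1|^2-|u_2|^2}
=\frac{|u_j|^2}{1+\sum_l(x_l-|u_l|^2)} .$$
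For the $\frac45$-profile, $\phi\le x$ implies $|u|^2\le x$. So the denominator
is at least $1-O(\varepsilon)$, and $x_j\le\lambda_j$ implies
$\sinh^2d_j\le\lambda_j(1+O(\varepsilon))$.
\hfill $\square$

\section{Construction of negatively curved surfaces}

\subsection{Proof of Theorem \ref{explicit}}

Put $b=2a/(a_*+a^*)$. Since $a^*<a_*<1$, Lemma \ref{adm} shows that $b$ is
admissible with $t>1$. The assumption on $n$ gives
\begin{equation}\label{window}
b_i\le1-\frac1n,\qquad b_p\ge1+\frac1n\qquad\mbox{for all } i \mbox{ and } p.
\end{equation}
Conditions (\ref{linear}) and (\ref{window}) define a rational polyhedron, and
the other conditions on $b$ are open. So we may replace $b$ by a rational vector.

Pull back the metric of Theorem \ref{cone} to $Y_n$. It is locally modeled on the
spaces $B_{\alpha_1,\alpha_2}$, with $\alpha_C=n\beta_C\ge1$ over each component
$C$ of $D$. Choose profiles by Proposition \ref{profiles}, with tubes so thin that
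they are embedded and meet only in coordinate neighborhoods of the crossing
points. Use $g(\phi_1,\phi_2)$ in these neighborhoods, and $g(\phi_1)$ in the rest
of each tube. These metrics agree on overlaps, because the transition maps along
a curve belong to $U(1)\times U(1,1)$. Near the boundary of the union of the tubes
they agree with the original metric. We obtain a smooth very strongly negative
K\"ahler metric on $Y_n$.
\hfill $\square$

\subsection{Proof of Theorem \ref{four}}

Consider the complete quadrilateral, or the arrangement
$(x^3-y^3)(y^3-z^3)(z^3-x^3)=0$. Both have Hirzebruch's property, and all their
multiple points are triple. For $b_i=\frac45$ we get $\beta_C=\frac15$ for all
$C$. So Theorem \ref{cone} recovers Hirzebruch's theorem \cite{H} that $Y_5$ is a
ball quotient.

Thus $X=B/\Gamma$, where $\Gamma$ is the group of lifts of elements of
$\mathbb Z_5^{k-1}$. Every non-trivial element of $\Gamma$ with a fixed point in
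$B$ has order $5$. The preimage of $D$ is a union of {\it mirrors}, that is, of
complex geodesics fixed by reflections of order $5$. Two mirrors that meet are
orthogonal.

\begin{lemma}\label{collar}
The distance $d$ between two disjoint mirrors satisfies
$\cosh d\ge2\cos\frac\pi5$. Consequently
$\sinh^2\frac d2\ge\frac{\sqrt5-1}4>0.309$.
\end{lemma}

{\bf Proof.} By cocompactness $d>0$. So there is a complex geodesic $\Delta$
orthogonal to both mirrors, meeting them at points $x_1,x_2$ at distance $d$. The
two reflections act on $\Delta$ as rotations by $\frac{2\pi}5$ about these points.
Every non-trivial rotation in the group that they generate has order $5$.

Suppose that $\cosh d<2\cos\frac\pi5$. Since $\Delta$ has curvature $-4$, it
contains a triangle $x_1x_2x_3$ with angles $\frac\pi5,\frac\pi5,\gamma$, where
$\cos\frac\gamma2=\sin\frac\pi5\cosh d$. Hence $\frac\pi5<\gamma<\frac{3\pi}5$.
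The group contains the rotation by $2\gamma$ about $x_3$, so
$\gamma=\frac{2\pi}5$. Then it also contains the rotation by $\frac{2\pi}5$ about
$x_3$. The altitude from $x_3$ cuts off a triangle with angles
$\frac\pi5,\frac\pi5,\frac\pi2$. So the group contains a rotation of order two,
which is a contradiction.
\hfill $\square$

\begin{proposition}\label{anycover}
Let $X$ correspond to one of the two arrangements above. Let $Y\to X$ be a finite
cover by a smooth surface, unramified outside $D$ and locally of the form
$w_j=z_j^{n_j}$. Suppose that over each component $C$ of $D$ it has constant
ramification index $n_C\ge4$. Then $Y$ has a very strongly negative K\"ahler
metric.
\end{proposition}

{\bf Proof.} Each number $\alpha_C=n_C/5$ equals $\frac45$ or is at least $1$.
Choose profiles by Proposition \ref{profiles}, and consider the corresponding
tubes around the mirrors in $B$. By Lemma \ref{collar} two tubes meet only if
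their mirrors meet orthogonally. There are no three pairwise orthogonal mirrors in
$B$, so each point lies in at most two tubes.

The model metrics are torus invariant. So in the coordinates $z_j^{\alpha_j}$ they
define metrics on the complement in $B$ of one mirror, or of two orthogonal
mirrors. Use $g(\phi_1)$ near the points lying in one tube, $g(\phi_1,\phi_2)$
near the points lying in two tubes, and the metric of $B$ elsewhere. These agree
on overlaps and give a $\Gamma$-invariant metric on the complement of the mirrors.
It descends to $X\setminus D$. Its pull back to $Y$ is given, near each point of
$Y$, by one of the smooth models of Section \ref{smoothing}.
\hfill $\square$

\medskip
{\bf Proof of Theorem \ref{four}.} 1) For $n\ge4$ apply Proposition
\ref{anycover}. For $n=2$ the curves over $E_p$ are rational and non-zero in
homology, so $\pi_2(Y_2)\ne0$. By Roulleau \cite{R}, $Y_3$ is an unramified triple
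cover of the Fano surface of lines on the Fermat cubic threefold. By Collino
\cite{C}, the fundamental group of this Fano surface is a central extension of
$\mathbb Z^{10}$ by $\mathbb Z_2$. It has torsion, so neither the Fano surface nor
$Y_3$ is aspherical.

2) By Corollary \ref{five} we may assume that $n=4$. The arrangements of $G_{25}$
and $G_{26}$ have no triple points, so the same corollary applies to them. By the
Shephard--Todd classification it remains to consider
$$(x^m-y^m)(y^m-z^m)(z^m-x^m)=0,\qquad m\ge2,$$
with or without the three coordinate lines. Without them, the cases $m=2,3$ are
the two arrangements of Proposition \ref{anycover}.

In all other cases the multiple points are the three coordinate points and the
$m^2$ preimages of $(1:1:1)$ under the map $(x^m:y^m:z^m)$. This map lifts to a
finite map from the blown up plane to the surface $X$ of the complete
quadrilateral $xyz(x-y)(y-z)(z-x)=0$. The lift is ramified with index $m$ along
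the six toric curves. Its composition with the Kummer cover has indices $4$ and
$4m$ if the coordinate lines are present. It has indices $4$, $4m$ and $m\ge4$ if
they are absent. So Proposition \ref{anycover} applies.
\hfill $\square$

\subsection{Proof of Theorem \ref{hyp}}

We follow the orbispace method of \cite{P2}, with infinite local groups as in
\cite{PP}. The next statement is Theorem 1.2 of \cite{P2}, in the explicit form
proved in Section 3.5 there. It is used only in this subsection.

\begin{theorem}\label{panov}{\bf (Panov.)}
Consider a regular spherical $PK$ cone with at least three singular lines and with
conical angles less than $2\pi$. Adjoin the $n$-th roots of the equations of these
lines. Let $M$ be the link of the resulting cone; it is a circle bundle over a
compact curve $F$. For all sufficiently large $n$, the pull back of $M$ to some
finite unramified cover of $F$ is $\rm CAT(1)$.
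\end{theorem}

The pull back $\widetilde M$ of $M$ to the universal cover $\widetilde F$ is then
$\rm CAT(1)$ as well. Indeed, it covers a compact $\rm CAT(1)$ space, so it is
locally $\rm CAT(1)$ and has no closed geodesics shorter than $2\pi$.

\begin{lemma}\label{rotation}
Let $g$ be a complete $U(2)$-invariant Riemannian metric on $B$ with sectional
curvature at most $\kappa<0$. Let $P=\{z_1=0\}$, and let $B^\alpha$ be obtained
from $(B,g)$ by changing the period of $\arg z_1$ to $2\pi\alpha$. If
$\alpha\ge1$, then $B^\alpha$ is $\rm CAT(\kappa)$.
\end{lemma}

{\bf Proof.} The infinite cyclic cover $\widehat B$ of $B$ branched along the
complete convex set $P$ is $\rm CAT(\kappa)$ by \cite[Theorem 2.1]{A}. The space
$B^\alpha$ is its quotient by a rotation.

For $x,y\in B\setminus P$, the function $d(x,z)+d(z,y)$ of $z\in P$ has a unique
minimum point $z$. It does not change when $y$ is rotated about $P$. The path
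$xzy$ is a geodesic for exactly one point of the orbit of $y$. For the other
points the geodesic from $x$ misses $P$ and is shorter than this path. The lifts
of these geodesics to $\widehat B$, starting at a fixed lift of $x$, end on an
open arc of angle $2\pi$. This arc embeds in $B^\alpha$. It follows that geodesics
in $B^\alpha$ are unique. Since $B^\alpha$ is proper, they depend continuously on
their ends.

A triangle in $B^\alpha$ that meets $P$ lifts to a triangle in $\widehat B$. So it
satisfies the $\rm CAT(\kappa)$ inequality, because the projection does not
increase distances. Sweep out any other triangle by the geodesics from one vertex
to the opposite side. If none of them meets $P$, the triangle lifts again.
Otherwise it splits into two triangles meeting $P$, and Alexandrov's lemma
applies.
\hfill $\square$

\medskip
{\bf Proof of Theorem \ref{hyp}.} By Lemma \ref{adm} there is a rational
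admissible $b$ close to $a$, with $t>1$ and all $b_p<1$. Theorem \ref{cone} gives
a cone metric on $\CP^2$, which we pull back to $S_n$. Take $n\ge4$ so large that
$n(1-b_i)\ge1$ for all $i$, and that Theorem \ref{panov} applies at all multiple
points. Call a point of $S_n$ a {\it vertex} if it lies over a double or a
multiple point.

{\it A negatively curved orbispace.} Near each vertex the metric is pulled back
from a neighborhood of $0\in B$, with holonomy in $U(2)$. So we may change it by
changing the metric $g_0$ of $B$ near $0$ in a $U(2)$-invariant way.

Use normal coordinates at $0$, with radius $r$, and let $g_1$ be the real
hyperbolic metric in these coordinates. Put $g=(1-\chi)g_0+\chi g_1$. Here
$\chi(r)\in[0,1]$ equals $1$ near $0$, has small support, and
$r|\chi'|+r^2|\chi''|$ is small. Both $g_0$ and $g_1$ are Euclidean up to
$O(r^2)$. So the curvature tensor of $g$ is as close as we wish to
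$(1-\chi)R_0+\chi R_1$, and we can assume that $g$ has curvature at most
$-\frac12$.

By Lemma \ref{rotation} the new metric on $S_n$ is locally ${\rm CAT}(-\frac12)$
away from the vertices. Near a vertex it is the real hyperbolic cone over the link
of a $PK$ cone. By Berestovskii's theorem \cite[II.3.14]{BH} a real hyperbolic
cone is $\rm CAT(-1)$ if its link is $\rm CAT(1)$. Over a double point the link is
the join of two circles of length at least $2\pi$, so it is $\rm CAT(1)$. At a
vertex over a multiple point we take as a chart a neighborhood of the tip in the
cone over $\widetilde M$, with the action of $\pi_1(F)$. Here $F$ has genus at
least two, since $n\ge4$.

By Haefliger's theorem, a complete Hausdorff groupoid of local isometries of
curvature at most $\kappa\le0$ is developable
\cite[III.$\mathcal G$.2.15]{BH}. We get a ${\rm CAT}(-\frac12)$ space $Z$ and a
group $\Pi$ of its isometries with $Z/\Pi=S_n$. The action is free except over the
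singular points of $S_n$, where the stabilizers are the groups $\pi_1(F)$.

{\it Asphericity.} In $Z$ replace each cone over $\widetilde M$ by the disk bundle
over $\widetilde F$ with the same boundary. Both pieces are contractible, so the
resulting manifold is contractible. The group $\Pi$ acts on it freely and
properly, with quotient $Y_n$. So $Y_n$ is aspherical and $\pi_1(Y_n)=\Pi$.

{\it Hyperbolicity.} Take a fine triangulation of $S_n$ whose vertices include the
singular points, and lift it to $Z$. There are finitely many orbits of edges, edge
stabilizers are trivial, and each edge lies in finitely many triangles. The open
stars form a cover of $Z$ with a positive Lebesgue number, because $S_n$ is
compact. In a ${\rm CAT}(-\frac12)$ space a loop of length $l$ can be filled by
$O(l+1)$ triangles of any fixed small diameter. By simplicial approximation, an
edge loop of length $l$ bounds a singular disk made of $O(l)$ triangles of the
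triangulation. So the $1$-skeleton is a hyperbolic graph.

This graph is also {\it fine}: each edge lies in finitely many embedded cycles of
a given length $l$. Indeed, as in \cite{MP}, such a cycle bounds a $2$-chain with
$O(l)$ triangles. Split this chain into its edge-connected components. One of them
has the whole cycle as its boundary. There are only finitely many edge-connected
sets of $O(l)$ triangles containing a given edge.

By Bowditch's definition \cite{Bo}, $\Pi$ is therefore hyperbolic relative to the
surface groups $\pi_1(F)$. A finitely generated group that is hyperbolic relative
to hyperbolic subgroups is itself hyperbolic \cite[Corollary 2.41]{O}.
\hfill $\square$

\end{document}
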